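\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\oo}{\mathbf 0}
\newcommand{\mm}{\mathbf m}
\newcommand{\hh}{\mathbf h}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\ir}[1]{\int_{\R^d}#1\,dv}

\begin{document}

\title{A SHORT PROOF OF THE PHASE TRANSITION\\ IN A NOISY CUCKER-SMALE MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of X.~Li's theorem on the phase transition of the homogeneous Cucker-Smale model with noise and self-propulsion. The proof is the same in every dimension. It rests on one fact, which follows from Green's formula and the Cauchy-Schwarz inequality: the ratio between the mean velocity of a Gibbs state and the field that tilts it is a strictly decreasing function of the strength of the field. The classification of the stationary states and their stability are read off from this monotonicity. It also gives the exponential decay of the free energy above the critical noise, with explicit constants, for all initial data of finite free energy.
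\end{abstract}

\noindent\textbf{Keywords.} Flocking; McKean-Vlasov equation; phase transition; free energy; stability; logarithmic Sobolev inequality.

\smallskip
\noindent\textbf{AMS subject classifications.} 35B40; 35Q84; 35Q92; 82B26.

\section{Introduction}

A group of animals can agree on a direction of motion without a leader, provided that the individual errors are not too large. The model of Cucker and Smale \cite{CS} describes this agreement by letting each velocity relax towards the others. When noise and self-propulsion are added and positions are ignored, the probability density $f(t,v)$ of the velocities $v\in\R^d$, $d\ge1$, obeys
\begin{equation}\label{eq}
\frac{\partial f}{\partial t}=\nabla\cdot\big(D\,\nabla f+(\nabla\phi_\alpha-\uu_f)\,f\big)\,,\qquad f(0,\cdot)=\fin\,,
\end{equation}
where
\[
\phi_\alpha(v):=\tfrac\alpha4\,|v|^4+\tfrac{1-\alpha}2\,|v|^2\,,\qquad \uu_f:=\ir{v\,f}\,.
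\]
Here $D>0$ is the intensity of the noise and $\alpha>0$ is the strength of the self-propulsion.

For $d=1$, the phase transition of \eqref{eq} goes back to Dawson \cite{Daw} and Tugaut \cite{Tug}; see \cite{Ale} for multi-well potentials. In higher dimensions, Barbaro, Ca\~nizo, Carrillo and Degond \cite{BCCD} showed that polarized stationary states exist for small $D$ and do not exist for large $D$. Li \cite{Li} proved that a single threshold separates the two regimes and classified all stationary states. Surin \cite{Sur} has since built on this classification to study the convergence to a polarized state. The purpose of this paper is to prove the two main theorems of \cite{Li} in a simpler way.

\subsection{Main results.}
A \emph{stationary state} is a time-independent probability density, with finite first moment, which solves \eqref{eq} in the sense of distributions. For $\uu\in\R^d$, the \emph{Gibbs state} $f_\uu$ is
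\[
f_\uu(v):=\frac{e^{(\uu\cdot v-\phi_\alpha(v))/D}}{Z(\uu)}\,,\qquad Z(\uu):=\ir{e^{(\uu\cdot v-\phi_\alpha(v))/D}}\,.
\]
The \emph{free energy} of a probability density is
\[
\F[f]:=D\ir{f\log f}+\ir{\phi_\alpha\,f}-\frac12\,|\uu_f|^2\,,
\]
with $\F[f]=+\infty$ if the fourth moment of $f$ is infinite. Its second variation at $f_\uu$ in the direction $g\,f_\uu$ is
\[
Q_\uu[g]:=D\ir{g^2 f_\uu}-\Big|\ir{v\,g\,f_\uu}\Big|^2\,,\qquad g\in L^2(f_\uu\,dv)\,,\quad\ir{g\,f_\uu}=0\,.
\]
In \cite{Li}, stability refers both to the minimization of $\F$ and to the sign of $Q_\uu$. To cover both meanings, we call a stationary state $f_\uu$ \emph{stable} if it is a global minimizer of $\F$ and $Q_\uu\ge0$. We call it \emph{unstable} if it is not a local minimizer of $\F$ and $Q_\uu$ takes negative values. The dynamical meaning of these words is checked in Section~\ref{Sec:Pol}. Finally, let
\[
\theta=\theta(D):=\frac1{d\,D}\ir{|v|^2 f_\oo}\,.
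\]

\begin{thm}[{\cite[Theorem 1.1]{Li}}]\label{Thm1}
Let $d\ge1$ and $\alpha>0$. The equation $\theta(D)=1$ has a unique solution $D_*>0$, and the following holds.
\begin{enumerate}
\item[(i)] If $D\ge D_*$, the isotropic state $f_\oo$ is the only stationary state, and it is stable.
\item[(ii)] If $D<D_*$, there is a number $u(D)>0$ such that the stationary states are exactly $f_\oo$, which is unstable, and the non-isotropic states $f_\uu$ with $|\uu|=u(D)$, which are stable. For $d=1$ the latter are two mirror images of each other. For $d\ge2$ they form a continuum, and any two of them differ by a rotation.
\end{enumerate}
Moreover, $Q_\oo$ is positive definite if and only if $D>D_*$.
\end{thm}

As in \cite[Proposition 4.1]{Li}, solutions of the evolution problem are understood to satisfy the dissipation inequality
\begin{equation}\label{diss}
\F[f(t)]+\int_s^t\I[f(\tau)]\,d\tau\le\F[f(s)]\quad\text{for }0\le s\le t\,,\qquad
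\I[f]:=D^2\ir{\Big|\nabla\log\frac f{f_{\uu_f}}\Big|^2 f}\,.
\end{equation}
Such a solution exists for each probability density $\fin$ with $\F[\fin]<\infty$. It is the Wasserstein gradient flow of $\F$: see \cite[Theorem 11.2.8]{AGS}.

\begin{thm}[{\cite[Theorem 1.2]{Li}}, with explicit constants]\label{Thm2}
Let $d\ge1$, $\alpha>0$ and $D>D_*$. Then $\lambda:=2\,(1-\theta)\,e^{-\alpha/(4D)}$ is positive, and every solution of \eqref{eq} with $\F[\fin]<\infty$ satisfies
\[
0\le\F[f(t)]-\F[f_\oo]\le\big(\F[\fin]-\F[f_\oo]\big)\,e^{-\lambda t}\qquad\forall\,t\ge0\,.
\]
\end{thm}

We do not claim that this $\lambda$ is optimal. The optimal asymptotic rate is the subject of a separate result of \cite[Section 5.3]{Li}, which we do not revisit.

\subsection{Ideas of the proofs and relation to earlier work.}
In \cite{Li}, the threshold is obtained from recursions between radial moments, with separate arguments for $\alpha\le1$ and $\alpha>1$. The stationary states are counted by a differential inequality if $d=1$. If $d\ge2$, the count uses polar coordinates, a lemma on an angular integral proved by rearranging a double series, and a comparison between the regions $|v|<1$ and $|v|>1$. Minimizers are found by compactness, and the decay is proved by linearization in a non-local scalar product.

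Here we write the mean of $f_\uu$ as $\chi(|\uu|)\,\uu$, so that the polarized states correspond to the roots of $\chi=1$. Two facts then suffice. First, $\chi'<0$, by Green's formula on a ball in the variable $\uu$. Second, $\chi(0)-1$ has the sign of an integral whose integrand decreases pointwise in $D$. The proof of Theorem~\ref{Thm1} needs only calculus and interior elliptic regularity. Theorem~\ref{Thm2} also uses the classical logarithmic Sobolev inequality.

We have not found the Green's formula argument in the literature, but several ingredients are borrowed. The integration by parts \eqref{ibp} is used in \cite[Section 2.1]{Li}. The idea of differentiating twice in $\uu$ to produce a square is that of the one-dimensional \cite[Lemma 2.1]{Li}. For $d=1$, the monotonicity of $\chi$ also follows from the GHS inequality \cite{EMN}, which is the tool of \cite{Daw}, and the rescaled integral of Proposition~\ref{Prop:crit} is, up to a positive factor, the one that defines the critical noise in \cite{Tug}. The decomposition \eqref{split} of the free energy is well known; see \cite{BBD,MR,Sur}.

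The strategy for Theorem~\ref{Thm2}, a uniform logarithmic Sobolev inequality combined with a finite-dimensional estimate, is that of Monmarch\'e and Reygner \cite{MR}, who treat the one-dimensional double well. For related results on particle systems, see \cite{BBD}. The monotonicity of $\chi$ supplies the finite-dimensional estimate globally and in all dimensions. This also avoids the condition $\fin\in L^2(f_\oo^{-1}dv)$ under which, as noted in \cite{Sur}, the linearization of \cite{Li} is carried out.

\subsection{Structure of the paper.}
Section~\ref{Sec:Stat} contains the two facts on $\chi$ and the list of the stationary states. Their stability is settled in Section~\ref{Sec:F}, which completes the proof of Theorem~\ref{Thm1}. Theorem~\ref{Thm2} is proved in Section~\ref{Sec:Iso}. Section~\ref{Sec:Pol} is a complement on the dynamics below the threshold and is not needed for either theorem.

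\section{Stationary states and the critical noise}\label{Sec:Stat}

Since $\phi_\alpha$ grows like $|v|^4$, we may differentiate in $\uu$ under the integral sign. Set
\[
\mm(\uu):=\ir{v\,f_\uu}=D\,\nabla\log Z(\uu)\,,\qquad V(\uu):=\frac12\,|\uu|^2-D\log Z(\uu)\,.
\]
The function $Z$ is smooth and radial. Hence there is a smooth function $\chi$ on $[0,\infty)$ such that
\begin{equation}\label{chi}
\mm(\uu)=\chi(|\uu|)\,\uu\,,\qquad\nabla V(\uu)=\big(1-\chi(|\uu|)\big)\,\uu\,.
\end{equation}
Differentiating $\mm$ shows that $D\,\nabla\mm(\uu)$ is the covariance matrix of $f_\uu$. In particular, $\chi(0)=\theta$.

\subsection{A monotonicity property}

\begin{prop}\label{Prop:mono}
For all $r>0$, we have $\chi(r)>0$ and $\chi'(r)<0$.
\end{prop}

\begin{proof}
For $n=0,1,2$, let
\[
k_n(\uu):=\ir{|v|^{2n}\,v_1\,e^{(\uu\cdot v-\phi_\alpha)/D}}\,,
\]
so that $k_0=Z\,\chi\,u_1$, $D^2\Delta k_0=k_1$ and $D^2\Delta k_1=k_2$. By the symmetry $v_1\mapsto-v_1$, the factor $v_1\,e^{u_1v_1/D}$ in the integrand can be replaced by $v_1\sinh(u_1v_1/D)$, which has the sign of $u_1$. Hence $\chi>0$. By the Cauchy-Schwarz inequality, which is strict because $|v|^2$ is not constant, we also get
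\[
k_0\,k_2>k_1^2\qquad\text{if }u_1\ne0\,.
\]
The $v_1$-derivative of $e^{(\uu\cdot v-\phi_\alpha)/D}$ has integral zero, which means that
\begin{equation}\label{ibp}
\alpha\,k_1+(1-\alpha)\,k_0=u_1\,Z=k_0/\chi\,.
\end{equation}
Thus $k_1=q(|\uu|)\,k_0$ with $q:=(1/\chi-1+\alpha)/\alpha$. Green's formula on the ball $B_r=\{|\uu|<r\}$ now gives
\[
0<\int_{B_r}\big(k_0\,k_2-k_1^2\big)\,d\uu
=D^2\int_{\partial B_r}\big(k_0\,\partial_\nu k_1-k_1\,\partial_\nu k_0\big)
=D^2\,q'(r)\int_{\partial B_r}k_0^2\,,
\]
where for $d=1$ the boundary integral is a sum over the two endpoints. So $q'(r)>0$, that is, $\chi'(r)<0$.
\end{proof}

With $r=|\uu|>0$, we have $\nabla\mm(\uu)=\chi(r)\,\mathrm{Id}+\chi'(r)\,\uu\otimes\uu/r$. Therefore, as symmetric matrices,
\begin{equation}\label{cov}
\nabla\mm(\uu)\le\chi(|\uu|)\,\mathrm{Id}\le\theta\,\mathrm{Id}\qquad\forall\,\uu\in\R^d\,.
\end{equation}

\subsection{The critical noise}

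\begin{prop}\label{Prop:crit}
There is $D_*>0$ such that $\theta(D)-1$ has the sign of $D_*-D$.
\end{prop}

\begin{proof}
The change of variables $v=\sqrt D\,w$ shows that $\theta(D)-1$ is a positive multiple of
\[
J(D):=\int_{\R^d}\big(|w|^2-d\big)\,e^{-\frac{\alpha D}4\,(|w|^4-d^2)}\,e^{-\frac{1-\alpha}2\,|w|^2}\,dw\,.
\]
Because $|w|^2-d$ and $|w|^4-d^2$ have the same sign, the integrand is strictly decreasing in $D$ whenever $|w|^2\ne d$. So the continuous function $J$ is strictly decreasing on $(0,\infty)$. By monotone convergence, $J(+\infty)=-\infty$ and
\[
J(0_+)=\int_{\R^d}\big(|w|^2-d\big)\,e^{-\frac{1-\alpha}2\,|w|^2}\,dw\,.
\]
This is $+\infty$ if $\alpha\ge1$, and a positive multiple of $\frac d{1-\alpha}-d>0$ if $\alpha<1$. Hence $J$ has exactly one zero $D_*$, and the claim follows.
\end{proof}

\subsection{The list of the stationary states}

The following lemma is standard. We include its proof for completeness.

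\begin{lem}\label{Lem:Gibbs}
The stationary states are the Gibbs states $f_\uu$ with $\nabla V(\uu)=\oo$.
\end{lem}

\begin{proof}
With $\uu=\uu_f$ and $h=f/f_\uu\ge0$, the stationary equation reads $\nabla\cdot(f_\uu\nabla h)=0$. If it holds, then $h$ is smooth by elliptic regularity. Let $\zeta\in C_c^\infty(\R^d)$ be equal to $1$ near the origin, and let $\zeta_R=\zeta(\cdot/R)$. Testing against $\zeta_R^2/(1+h)$ and using the Cauchy-Schwarz inequality, we get
\[
\ir{\zeta_R^2\,|\nabla\log(1+h)|^2f_\uu}\le4\ir{|\nabla\zeta_R|^2f_\uu}\longrightarrow0\quad\text{as }R\to\infty\,.
\]
So $h$ is constant, $f=f_\uu$ and $\mm(\uu)=\uu$, which is the condition $\nabla V(\uu)=\oo$. Conversely, if $\mm(\uu)=\uu$, then $f=f_\uu$ has $\uu_f=\uu$ and $h=1$, so it is stationary.
\end{proof}

\begin{cor}\label{Cor:V}
If $D\ge D_*$, then $\oo$ is the only critical point of $V$ and its only minimizer. If $D<D_*$, then $\chi(r)=1$ has a unique root $u(D)>0$. In that case the critical points of $V$ are $\oo$ and the points of the sphere $|\uu|=u(D)$, this sphere is the set of the minimizers, and $V(\uu)<V(\oo)$ for $0<|\uu|\le u(D)$.
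\end{cor}

\begin{proof}
If $D\ge D_*$, then $\chi(r)<\chi(0)\le1$ for $r>0$, so by \eqref{chi} the radial derivative of $V$ is positive. If $D<D_*$, then $\chi(0)>1$. By dominated convergence,
\[
e^{-V(\uu)/D}=\ir{e^{-\frac1{2D}|v-\uu|^2}\,e^{-\frac\alpha{4D}(|v|^4-2|v|^2)}}\longrightarrow0\quad\text{as }|\uu|\to\infty\,.
\]
Thus $V\to+\infty$, and \eqref{chi} forces $\chi<1$ somewhere. Being strictly decreasing, $\chi$ crosses the value $1$ at exactly one point $u(D)$. The radial derivative of $V$ is negative on $(0,u(D))$ and positive on $(u(D),\infty)$.
\end{proof}

\section{The free energy and the stability of the stationary states}\label{Sec:F}

\subsection{The linearized problem}

Let $g\in L^2(f_\uu\,dv)$ satisfy $\ir{g\,f_\uu}=0$. For any unit vector $\mathsf e$, the Cauchy-Schwarz inequality and \eqref{cov} give
\[
\Big(\ir{(\mathsf e\cdot v)\,g\,f_\uu}\Big)^2=\Big(\ir{\mathsf e\cdot\big(v-\mm(\uu)\big)\,g\,f_\uu}\Big)^2\le D\,\chi(|\uu|)\ir{g^2f_\uu}\,.
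\]
Maximizing over $\mathsf e$, we obtain
\begin{equation}\label{Q}
Q_\uu[g]\ge D\,\big(1-\chi(|\uu|)\big)\ir{g^2f_\uu}\,,\qquad\text{with equality for }\uu=\oo\text{ and }g=v_1\,.
\end{equation}

\subsection{Minimizers}

Let $H(f\,|\,f_\uu):=\ir{f\log(f/f_\uu)}$ be the relative entropy. It is nonnegative and vanishes only if $f=f_\uu$. Inserting the expression of $\log f_\uu$ gives, for any $f$ with $\F[f]<\infty$,
\begin{equation}\label{split}
\F[f]=D\,H(f\,|\,f_\uu)+V(\uu)-\frac12\,|\uu-\uu_f|^2\qquad\forall\,\uu\in\R^d\,.
\end{equation}

\begin{lem}\label{Lem:min}
We have $\min\F=\min V$, and the minimizers of $\F$ are the states $f_\uu$ such that $\uu$ minimizes $V$. Moreover, $\F[f_\uu]\le V(\uu)$ for all $\uu$, and $\F[f_\oo]=V(\oo)$.
\end{lem}

\begin{proof}
Taking $f=f_\uu$ in \eqref{split} gives the last two claims. Taking $\uu=\uu_f$ gives $\F[f]\ge\min V$, and equality requires that $f=f_{\uu_f}$ and that $\uu_f$ minimizes $V$. Conversely, if $\uu$ minimizes $V$, then $\F[f_\uu]\le\min V$.
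\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Proposition~\ref{Prop:crit} defines $D_*$. Lemma~\ref{Lem:Gibbs} and Corollary~\ref{Cor:V} give the list of the stationary states. The map $\uu\mapsto f_\uu$ is injective, and $f_{A\uu}=f_\uu\circ A^{-1}$ for any orthogonal matrix $A$. This gives the statements on isotropy, mirror images and rotations.

The state $f_\oo$ for $D\ge D_*$, and the states $f_\uu$ with $|\uu|=u(D)$ for $D<D_*$, minimize $\F$ by Corollary~\ref{Cor:V} and Lemma~\ref{Lem:min}. They satisfy $\chi(|\uu|)\le1$, so $Q_\uu\ge0$ by \eqref{Q}. Hence they are stable.

If $D<D_*$, then $\F[f_\uu]\le V(\uu)<V(\oo)=\F[f_\oo]$ for all small $\uu\ne\oo$. As $\uu\to\oo$, $f_\uu$ tends to $f_\oo$ in $L^1((1+|v|^4)\,dv)$ and in $L^2(f_\oo^{-1}dv)$, so $f_\oo$ is not a local minimizer. Also $Q_\oo[v_1]<0$ by \eqref{Q}. Hence $f_\oo$ is unstable. Finally, \eqref{Q} shows that $Q_\oo$ is positive definite exactly when $\theta<1$, that is, when $D>D_*$.\qed

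\section{Large time behaviour in the isotropic case}\label{Sec:Iso}

\subsection{Two entropy inequalities}

We use the logarithmic Sobolev inequality of Bakry and \'Emery \cite{BE} (see \cite{BL} for non-smooth potentials), combined with the perturbation lemma of Holley and Stroock \cite{HS}, in the following form. \emph{Let $\mu$ be a probability density proportional to $e^{-\Psi-b}$, where $\Psi-\frac\kappa2|v|^2$ is convex for some $\kappa>0$ and $0\le b\le B$. Then every probability density $f$ satisfies}
\[
\ir{f\log\frac f\mu}\le\frac{e^B}{2\,\kappa}\ir{\Big|\nabla\log\frac f\mu\Big|^2f}\,.
\]

\begin{lem}\label{Lem:ent}
For any $D>0$ and any $f$ with $\F[f]<\infty$,
\[
\frac1{2\,\theta}\,|\nabla V(\uu_f)|^2\le D\,H(f\,|\,f_{\uu_f})\le\frac12\,e^{\alpha/(4D)}\,\I[f]\,.
\]
\end{lem}

\begin{proof}
Let $\uu=\uu_f$. By \eqref{cov}, $\nabla^2V=\mathrm{Id}-\nabla\mm\ge(1-\theta)\,\mathrm{Id}$. We use \eqref{split} at $\uu$ and at $\uu+\hh$, and then Taylor's formula:
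\[
D\,H(f\,|\,f_\uu)+V(\uu)=\F[f]\ge V(\uu+\hh)-\frac12\,|\hh|^2\ge V(\uu)+\hh\cdot\nabla V(\uu)-\frac\theta2\,|\hh|^2\,.
\]
The choice $\hh=\nabla V(\uu)/\theta$ gives the first inequality. (This step is the usual duality between sub-Gaussian bounds and entropy inequalities, as in \cite{BG}.) The second one is the logarithmic Sobolev inequality for $\mu=f_\uu$, with
\[
\Psi=\frac1{2D}\,|v-\uu|^2+\frac\alpha{4D}\,\big(|v|^2-1\big)_+^2\,,\qquad b=\frac\alpha{4D}\,\big(1-|v|^2\big)_+^2\,,\qquad\kappa=\frac1D\,,\qquad B=\frac\alpha{4D}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

For $D>D_*$ we have $\theta<1$. The bound $\nabla^2V\ge(1-\theta)\,\mathrm{Id}$ gives
\[
V(\uu)-V(\oo)\le\uu\cdot\nabla V(\uu)-\frac{1-\theta}2\,|\uu|^2\le\frac{|\nabla V(\uu)|^2}{2\,(1-\theta)}\,.
\]
By \eqref{split} with $\uu=\uu_f$ and Lemma~\ref{Lem:ent},
\[
\F[f]-\F[f_\oo]=D\,H(f\,|\,f_{\uu_f})+V(\uu_f)-V(\oo)\le\frac{D\,H(f\,|\,f_{\uu_f})}{1-\theta}\le\frac{\I[f]}\lambda\,.
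\]
The function $y(t):=\F[f(t)]-\F[f_\oo]$ is nonnegative by Theorem~\ref{Thm1}. By \eqref{diss}, it is nonincreasing and satisfies $(1+\lambda\,\tau)\,y(s+\tau)\le y(s)$ for all $s,\tau\ge0$. Iterating with $\tau=t/n$ and letting $n\to\infty$, we obtain $y(t)\le y(0)\,e^{-\lambda t}$.\qed

\section{Large time behaviour in the polarized case}\label{Sec:Pol}

Lemma~\ref{Lem:ent} is also valid below the threshold, where it has the following consequence. For results of this type, see \cite{MR} when $d=1$, and \cite{Sur}, where the convergence of the direction of $\uu_f$ is proved as well.

\begin{prop}\label{Prop:pol}
Let $D<D_*$, and let $f$ be a solution of \eqref{eq} with $\F[\fin]<\F[f_\oo]$. Then $\F[f(t)]-\min\F$ tends to zero exponentially fast.
\end{prop}

\begin{proof}
By \eqref{split} and \eqref{diss}, $\uu_f(t)$ stays in the compact set $K=\{V\le\F[\fin]\}$, which does not contain $\oo$. On $K$, the radial derivative of $V$ vanishes only at $r=u(D)$, where the second radial derivative is $-\,r\,\chi'(r)>0$. Hence $V-\min V\le c\,|\nabla V|^2$ on $K$ for some $c>0$. By \eqref{split} and Lemma~\ref{Lem:ent},
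\[
\F[f(t)]-\min\F\le\frac12\,(1+2\,c\,\theta)\,e^{\alpha/(4D)}\,\I[f(t)]\,,
\]
and we conclude as in the proof of Theorem~\ref{Thm2}.
\end{proof}

For any $D>0$, the excess $\F[f]-\min\F$ is the sum of the nonnegative terms $D\,H(f\,|\,f_{\uu_f})$ and $V(\uu_f)-\min V$. When it is small, $f$ is close to $f_{\uu_f}$ in $L^1$ by Pinsker's inequality, and $\uu_f$ is close to a minimizer of $V$. By \eqref{diss}, a solution which starts with a small excess therefore stays close in $L^1$ to the set of the stable states for all time. On the other hand, if $D<D_*$, Proposition~\ref{Prop:pol} applies to $\fin=f_\uu$ for arbitrarily small $\uu\ne\oo$. These solutions start as close to $f_\oo$ as we wish and approach the set of the polarized states.

\end{document}
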